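\documentclass[paper=a4, fontsize=11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\V}{\mathcal V}
\newcommand{\ii}{\mathrm i}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\argmin}{\operatornamewithlimits{arg\,min}}

\title{\Large Dimension-free rates for purely random partition estimators:
from prototype rules to minimax forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bias of a partition estimator is usually bounded by the diameter of its cells. We show that in high or infinite dimension this gives the wrong rate, and we find the right one. Let the regression function be Lipschitz and the covariate be log-concave in a Hilbert space, with covariance eigenvalues of order $j^{-\alpha}$. Diameters cannot certify a squared error below $(\log n)^{1-\alpha}$. We prove that a random Laguerre partition, drawn without looking at any data, achieves $(\log n)^{-\alpha}$, and that no local averaging rule does better. For Gaussian covariates, Proto-NN attains this rate without tuning, whereas the $k$-nearest neighbor rule cannot improve on $(\log n)^{1-\alpha}$ for any $k$. Finally, a forest of Laguerre partitions with cell values fitted by least squares achieves $(\log n)^{-\alpha-1}$, which is minimax for every such design. The bounds for partitions are nonasymptotic, hold for arbitrary spectra, and have absolute constants.
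\end{abstract}

\section{Introduction}

A partition estimator predicts at $x$ by the mean response in the cell containing $x$. It is \textit{purely random} when the cells are drawn independently of the labeled sample. Examples are Mondrian trees \cite{MGS} and the prototype rule Proto-NN \cite{GW}, which uses the Voronoi cells of an unlabeled sample. Prototype rules were designed for covariates beyond $\RR^d$. They are consistent in every separable metric space \cite{HKSW,GW}, and the $k$-nearest neighbor rule ($k$-NN) is not.

The standard analysis of these methods uses one inequality: a $1$-Lipschitz function varies over a cell by at most the diameter of the cell. It underlies the consistency theorem of \cite[Chapter 6]{DGL}. Bettinger, Portier and Saumard \cite{BPS1,BPS2} built on it a criterion for optimal rates, shape regularity, which compares the diameter of a cell with its volume. In fixed dimension this identifies the correct exponent. In high dimension the inequality is wasteful, since a Lipschitz function can be nearly constant on most of a set of large diameter. In an infinite-dimensional Hilbert space, the Voronoi cells of finitely many prototypes are even unbounded. This leaves three questions. What is the best rate for local averaging? Which partitions attain it? Can purely random partitions be minimax at all?

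\medskip
\noindent\textit{State of the art for purely random partitions.}
In fixed dimension, minimax rates are known for Mondrian and related tessellations \cite{MGS,OT}, and, up to logarithms, for Proto-NN and OptiNet \cite{BPS2}. The constants depend on the dimension. Rates for the Proto-NN classifier in metric spaces are studied in \cite{GKW} under smoothness and margin conditions. We know of no rate for a purely random partition that improves on the distances within its cells, nor of a natural design on which Proto-NN was shown to have a faster Lipschitz rate than $k$-NN.

\medskip
\noindent\textit{State of the art in infinite dimension.}
Upper bounds for kernel and nearest neighbor rules are expressed through small ball probabilities or covering numbers \cite{FV,BCG}. Small ball probabilities also govern the worst-case error at a prescribed point \cite{Mas}. For the integrated squared error under product designs with eigenvalues $j^{-\alpha}$, \cite{AMP} obtained an upper bound of order $(\log n/\log\log n)^{1-\alpha}$. Sharp minimax rates under product measures are the subject of \cite{Liu}, where Hermite expansions are used. Lipschitz regression under isotropic log-concave laws is studied in \cite{BK}. These works do not determine what partitions can achieve.

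\medskip
We answer the three questions for the mean squared error at a random test point. In this summary the covariance eigenvalues are of order $j^{-\alpha}$, with $\alpha>1$.

\medskip
\noindent\textbf{(i)} For every log-concave design, the optimal rate of local averaging is $(\log n)^{-\alpha}$. The lower bound covers all kernel rules, neighbor rules and averaged purely random forests (Theorem \ref{th:lower}). The rate is attained by one random Laguerre partition whose law depends only on a scale parameter (Theorem \ref{th:single}). It is faster by a factor $\log n$ than any bound based on diameters.

\medskip
\noindent\textbf{(ii)} Local averaging is not minimax, but purely random partitions can be. Fitting the cell values of a forest of these partitions by least squares gains a second factor $\log n$ (Theorem \ref{th:forest}). No estimator improves on the resulting rate $(\log n)^{-\alpha-1}$ (Theorem \ref{th:minimax}). We do not claim the value of the minimax exponent as a contribution, in view of \cite{Liu}. The contribution is that a purely random forest reaches it.

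\medskip
\noindent\textbf{(iii)} For Gaussian designs, unmodified Proto-NN with $\lceil\sqrt n\rceil$ prototypes attains $(\log n)^{-\alpha}$ (Theorem \ref{th:proto}). The best $k$-NN rule has rate exactly $(\log n)^{1-\alpha}$ (Theorem \ref{th:knn}).

\medskip
For example, when the covariate is a Brownian path in $L^2[0,1]$, the squared errors of $k$-NN, Proto-NN and the refitted forest are of order $(\log n)^{-1}$, $(\log n)^{-2}$ and $(\log n)^{-3}$. The common principle is to regard a random partition as a noisy channel from a point to the label of its cell. The bias is then controlled by the concentration of the point given its label.

Section \ref{s2} sets up the problem and gives the limits of local averaging. Section \ref{s3} treats Laguerre partitions and their forests, and Section \ref{s4} compares Proto-NN with $k$-NN. The proofs follow the references.

\section{A dimension-free risk bound}\label{s2}

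Let $H$ be a separable real Hilbert space, of finite or infinite dimension, and let $n\ge2$. The following assumptions hold throughout.

\begin{enumerate}[leftmargin=3.6em]
\item[(D)] The pairs $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ are independent and identically distributed in $H\times\RR$. The law of $X$ is denoted by $\mu$.
\item[(E)] $\Var(Y\mid X)\le\sigma^2$ almost surely.
\item[(L)] The function $g(x)=\EE[Y\mid X=x]$ is $L$-Lipschitz, and $|g|\le1$.
\item[(XLC)] $X$ is centered, $\EE\|X\|^2<\infty$, and every finite-dimensional projection of $X$ is log-concave. Its covariance operator has eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$, with an orthonormal eigenbasis $(e_j)$ of $H$.
\end{enumerate}
Assumption (XLC) includes Gaussian processes, uniform laws on convex bodies, and random series with jointly log-concave coefficients. The coordinates need not be independent. To read off rates, we sometimes add the following condition.
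\begin{enumerate}[leftmargin=3.6em]
\item[(POL)] $H$ is infinite-dimensional and $\lambda_j\asymp j^{-\alpha}$ for some $\alpha>1$.
\end{enumerate}

The risk of an estimator is $R_n(\hat g)=\EE(\hat g(X)-g(X))^2$. For a fixed $\mu$, we write $R_n^*(\hat g)$ for its supremum over all $g$ satisfying (L) with $L=1$, when $Y-g(X)$ is standard normal and independent of $X$. The letters $c,C$ denote positive absolute constants that may change from line to line. Constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on those in (POL).

Let $x_j=\langle x,e_j\rangle$, and let $P_N$ be the projection onto the first $N$ coordinates. For $t>0$, put $w_j=\lambda_j/(\lambda_j+t)$ and
\[
I(t)=\frac12\sum_j\log\Big(1+\frac{\lambda_j}t\Big),\qquad
d_1(t)=\sum_jw_j,\qquad d_2(t)=\sum_jw_j^2 .
\]
We have $d_2\le d_1\le2I$. Under (POL), comparison with an integral shows that all three are of order $t^{-1/\alpha}$ for $t\le1$.

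Given a countable partition $\V$, let $\hat g_\V(x)$ be the mean of the $Y_i$ whose covariates lie in the cell $\V(x)$ of $x$, and $0$ if there are none. A \textit{label} is a map $x\mapsto Z(x)$ that is constant on cells.

\begin{proposition}\label{pr:basic}
Let the partition $\V$ and the label $Z$ be independent of the pairs in (D). For every measurable function $h$,
\[
R_n(\hat g_\V)\le\EE\big(g(X)-h(Z(X))\big)^2
+2(1+\sigma^2)\,\EE\sum_{V\in\V}\min\{\mu(V),1/n\}.
\]
\end{proposition}

This bound is elementary. Its use lies in the freedom to choose $h$. For a Voronoi partition labeled by its prototypes, $h=g$ leads back to distances. We shall take for $h$ a conditional mean.

Call $\hat g(x)=\sum_iW_i(x)Y_i$ a \textit{local averaging rule} if $W_i\ge0$, $\sum_iW_i\le1$, and the weights depend only on $x$, on $X_1,\dots,X_n$ and on independent randomness. The rule may be designed with knowledge of $\mu$.

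\begin{theorem}\label{th:lower}
For every integer $1\le N\le\dim H$, every local averaging rule satisfies
\begin{equation}\label{eq:lower}
R_n^*(\hat g)\ge c\min\Big\{1,\Big(\frac{\lambda_1\cdots\lambda_N}{n^2}\Big)^{1/(N+2)}\Big\}.
\end{equation}
Moreover, for any points $z_1,\dots,z_m\in H$,
\begin{equation}\label{eq:quant}
\EE\min_{i\le m}\|X-z_i\|^2\ge cN\Big(\frac{\lambda_1\cdots\lambda_N}{m^2}\Big)^{1/N}.
\end{equation}
\end{theorem}

Take $N=\lceil\log n\rceil$ under (POL). Then \eqref{eq:lower} is of order $(\log n)^{-\alpha}$. By \eqref{eq:quant}, any partition into at most $n$ cells has mean squared diameter $\gtrsim(\log n)^{1-\alpha}$. The gap is the factor $N$, the number of directions that the sample can resolve.

\section{Purely random Laguerre partitions}\label{s3}

\subsection{Background}

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. Independently, let $\xi_1,\xi_2,\dots$ be independent sequences of independent standard normal variables, with common law $\gamma$. For such a sequence $\xi$, write $\langle\xi,x\rangle=\sum_j\xi^{(j)}x_j$. At scale $t>0$, define
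\begin{equation}\label{eq:race}
i(x)=\argmin_{i\ge1}\Big\{\log\Gamma_i-\frac{\langle\xi_i,x\rangle}{\sqrt t}\Big\},
\qquad Z(x)=\sqrt t\,\xi_{i(x)} .
\end{equation}
The partition $\V_t$ consists of the level sets of $x\mapsto i(x)$. In finite dimension it is a Laguerre diagram, that is, a weighted Voronoi diagram. In infinite dimension it is almost surely defined outside a $\mu$-null set, which suffices for estimation. The process $\langle\xi,\cdot\rangle$ is Gaussian with covariance $\langle x,y\rangle$. Hence any orthonormal basis gives the same law for the partition, and drawing it requires no information on $\mu$.

The construction is known. It is the tessellation of a max-stable Gaussian storm process \cite{DK}, and it is the Poisson functional representation \cite{LEG} of the Gaussian channel. We recall the property that matters here.

\begin{proposition}\label{pr:channel}
For each $x\in H$, the minimizer in \eqref{eq:race} is almost surely unique, and $Z(x)$ has the law of $x+\sqrt t\,\xi$ with $\xi\sim\gamma$.
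\end{proposition}

So the cell of $X$ reveals an observation of $X$ in Gaussian noise. Conditioning on such an observation makes a log-concave law strongly log-concave. This is the mechanism of stochastic localization \cite{Eldan}.

\subsection{Single partitions}

\begin{theorem}\label{th:single}
For all $t>0$ and $y\ge1$,
\[
R_n(\hat g_{\V_t})\le L^2t+C(1+\sigma^2)
\Big(\frac{e^{I(t)+C(d_1(t)+y^2)}}{n}+e^{-y}\Big).
\]
\end{theorem}

The bias term is $L^2t$ in every dimension. Together with Theorem \ref{th:lower}, this determines the optimal rate of local averaging.

\begin{corollary}\label{co:single}
In the following statements, the infima are over local averaging rules.
\begin{enumerate}[label=(\alph*)]
\item Under (POL), let $t=a(\log n)^{-\alpha}$ with $a$ a large enough constant. Then
\[
R_n^*(\hat g_{\V_t})\asymp\inf_{\hat g}R_n^*(\hat g)\asymp(\log n)^{-\alpha}.
\]
\item Let $H=\RR^d$ and $\lambda_1=\dots=\lambda_d=1$. For $t=a\,n^{-2/(d+2)}$, with $a$ a suitable absolute constant,
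\[
c\,n^{-2/(d+2)}\le\inf_{\hat g}R_n^*(\hat g)\le R_n^*(\hat g_{\V_t})
\le C\big(n^{-2/(d+2)}+e^{-\sqrt d}\big).
\]
\end{enumerate}
\end{corollary}

The bounds in (b) match up to an absolute factor whenever $2\log n\le d^{3/2}$. In the same setting, \eqref{eq:quant} shows that $m$ cells have mean squared diameter at least $c\,d\,m^{-2/d}$.

\subsection{Refitted forests}

An average of estimators $\hat g_{\V_t}$ is still a local averaging rule, so Theorem \ref{th:lower} applies to it. We therefore fit the cell values of several partitions jointly, as is done in \cite{Ren,Balog}.

Let $M=\lceil n^{1/5}\rceil$ and $m=\lceil n^{3/5}\rceil$. Draw $M$ independent copies $\V^1,\dots,\V^M$ of $\V_t$ and an independent unlabeled sample $X_1',\dots,X_m'$ from $\mu$. Call a cell \textit{occupied} if it contains some $X_i'$. Let $G$ be the set of points whose $M$ cells are all occupied, and put
\[
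\mathcal F=\operatorname{span}\{\ind_{V\cap G}:\ V\text{ an occupied cell of some }\V^l\}.
\]
This space has dimension at most $Mm$. The \textit{refitted forest} $\hat g_{\rm for}$ is a least squares fit over $\mathcal F$, truncated to $[-1,1]$.

By Proposition \ref{pr:channel}, giving each cell the value $\psi(Z)$ and averaging over many partitions produces $x\mapsto\EE\psi(x+\sqrt t\,\xi)$. The next result says how well functions of this form approximate $g$. Norms are those of $L^2(\PP)$.

\begin{proposition}\label{pr:deconv}
Let $\xi\sim\gamma$ be independent of $X$. For every $t>0$ and every integer $K\ge1$, there is a function $\psi$ such that $\|\psi(X+\sqrt t\,\xi)\|\le e^K$ and
\[
\big\|g(X)-\EE[\psi(X+\sqrt t\,\xi)\mid X]\big\|\le3L\sqrt{t/K}+e^{-K}.
\]
\end{proposition}

Signed cell values of size $e^K$ thus divide the squared bias by $K$. The proof rests on a log-convexity theorem of Klartag and Putterman \cite{KP}. A sample of size $n$ allows $K$ of order $\log n$.

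\begin{theorem}\label{th:forest}
There is an absolute constant $c_0>0$ such that, whenever $I(t)\le c_0\log n$,
\[
R_n(\hat g_{\rm for})\le C\Big(\frac{L^2t}{\log n}+(1+\sigma^2)e^{-c\sqrt{\log n}}\Big).
\]
\end{theorem}

The same random partition supplies the functions that are hardest to estimate.

\begin{theorem}\label{th:minimax}
If $N=\lceil\log n\rceil\le\dim H$, then every estimator satisfies
$R_n^*(\hat g)\ge c\min\{1,\lambda_N\}/N$.
\end{theorem}

Under (POL), take $t=a(\log n)^{-\alpha}$ with $a$ large enough. Theorems \ref{th:forest} and \ref{th:minimax} then give
\[
R_n^*(\hat g_{\rm for})\asymp\inf_{\text{all estimators}}R_n^*(\hat g)\asymp(\log n)^{-\alpha-1}.
\]

\section{Prototype nearest neighbors and $k$-NN}\label{s4}

Let $X_1',\dots,X_m'$ be an independent unlabeled sample from $\mu$. The Proto-NN estimator $\hat g_{\rm proto}$ is the partition estimator of their Voronoi cells. The estimator $\hat g_k$ averages the responses of the $k$ sample points nearest to $x$. In this section we strengthen (XLC).

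\begin{enumerate}[leftmargin=3.6em]
\item[(XG)] $X$ is Gaussian.
\end{enumerate}
Define
\[
J(t)=\frac12\sum_j\big(-\log(1-w_j)-w_j+w_j^2\big),\qquad
p(t)=\frac{e^{-J(t)}}{\sqrt{d_2(t)}} .
\]
Note that $d_2/2\le J\le I$. The function $p$ increases continuously from $0$ to $\infty$, so $p(t)=1/m$ has a unique solution $t_m$.

\begin{theorem}\label{th:proto}
Under (XG), for all $m\ge1$,
\[
R_n(\hat g_{\rm proto})\le C\big(L^2t_m+e^{-c\,d_2(t_m)}\big)+2(1+\sigma^2)\frac mn .
\]
If (POL) also holds and $m=\lceil\sqrt n\rceil$, then $R_n^*(\hat g_{\rm proto})\asymp(\log n)^{-\alpha}$.
\end{theorem}

Thus Proto-NN is rate-optimal among local averaging rules. It uses only distances, and it needs neither $\alpha$ nor the eigenbasis. We do not know whether this remains true for all designs satisfying (XLC) and (POL).

\begin{theorem}\label{th:knn}
Under (XG) and (POL), $\ \min_{1\le k\le n}R_n^*(\hat g_k)\asymp(\log n)^{1-\alpha}$.
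\end{theorem}

The upper bound is the classical small ball rate \cite{FV}; the point is the lower bound. The neighbors of a typical point are systematically more central than the point itself. This effect is called hubness \cite{RNI}, and the law of a selected neighbor is studied in general spaces in \cite{GPWW}. The proof shows that a Lipschitz function can detect the shift. Proto-NN also selects central prototypes. However, it uses them only to group the data, and the points in the cell of $X$ have the same law as $X$.

\section*{Mathematical proofs}

The lemmas used below are stated and proved in Section \ref{s5}. We write
\[
q(x)=\sum_j\frac{x_j^2}{\lambda_j+t},\qquad
\ell_x(\xi)=\exp\Big(\frac{\langle\xi,x\rangle}{\sqrt t}-\frac{\|x\|^2}{2t}\Big).
\]
By the Cameron--Martin formula, $\ell_x$ is the density of the law of $x/\sqrt t+\xi$ with respect to $\gamma$. The index $i(x)$ minimizes $\Gamma_i/\ell_x(\xi_i)$.

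\subsection*{Proof of Proposition \ref{pr:basic}}

Condition on the partition and the label. Let $\bar g$ equal, on each cell, the $\mu$-mean of $g$ over that cell. Since $\hat g_\V$ and $h\circ Z$ are constant on cells,
\[
\int(\hat g_\V-g)^2d\mu=\int(\bar g-g)^2d\mu+\int(\hat g_\V-\bar g)^2d\mu,
\qquad \int(\bar g-g)^2d\mu\le\int(g-h\circ Z)^2d\mu .
\]
Let $N_V$ be the number of sample points in a cell $V$. Given $N_V\ge1$, their responses are independent, with mean $\bar g$ and variance at most $1+\sigma^2$. If $N_V=0$, then $(\hat g_\V-\bar g)^2\le1$ on $V$. Hence, on $V$,
\[
\EE(\hat g_\V-\bar g)^2\le(1+\sigma^2)\,\EE\frac1{\max\{N_V,1\}}
\le(1+\sigma^2)\min\Big\{1,\frac2{n\mu(V)}\Big\},
\]
where we used $\EE(N_V+1)^{-1}\le1/(n\mu(V))$. Multiply by $\mu(V)$ and sum. \qed

\subsection*{Proof of Theorem \ref{th:lower}}

Put $R=R_n^*(\hat g)$. The weights are independent of the noise, so every admissible $g$ satisfies
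\begin{equation}\label{eq:bv}
\EE\Big(\sum_iW_i(X)g(X_i)-g(X)\Big)^2+\EE\sum_iW_i(X)^2\le R .
\end{equation}
With $C_1\ge1$ as in Lemma \ref{le:lc}(d), let
$s=\min\{1,C_1^{-1}(\lambda_1\cdots\lambda_N/n^2)^{1/(N+2)}\}$.
The events $A_i=\{\|P_N(X_i-X)\|^2\le2Ns\}$ then satisfy $n\PP(A_i)\le1/s$.

For $\theta\in\RR^N$, consider the function $\sqrt s\exp(\ii\langle\theta,P_Nx\rangle/\sqrt s)$. Its real and imaginary parts are admissible after division by $\max\{1,\|\theta\|\}$. By \eqref{eq:bv},
\[
s\,\EE\Big|1-\sum_iW_i(X)e^{\ii\langle\theta,P_N(X_i-X)\rangle/\sqrt s}\Big|^2\le2(1+\|\theta\|^2)R .
\]
Average over $\theta$ with independent $\mathcal N(0,1/N)$ coordinates. Jensen's inequality gives $s(1-\kappa)^2\le4R$, where
\[
\kappa=\EE\sum_iW_i(X)e^{-\|P_N(X_i-X)\|^2/(2Ns)}
\le e^{-1}+\EE\sum_iW_i(X)\ind_{A_i}\le e^{-1}+\sqrt{R/s}.
\]
The last step uses the Cauchy--Schwarz inequality and \eqref{eq:bv}. If $R\le s/16$, then $1-\kappa\ge1/3$, so $R\ge s/36$. This proves \eqref{eq:lower}.

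For \eqref{eq:quant}, take $s=(4C_1)^{-1}(\lambda_1\cdots\lambda_N/m^2)^{1/N}$. Lemma \ref{le:lc}(d) and a union bound give $\PP(\min_i\|X-z_i\|^2\le2Ns)\le2^{-N}\le1/2$. \qed

\subsection*{Proof of Proposition \ref{pr:channel}}

By the mapping theorem, the pairs $(\Gamma_i/\ell_x(\xi_i),\xi_i)$ form a Poisson process with intensity $d\tau\,\ell_x(\xi)\gamma(d\xi)$. Since $\ell_x\gamma$ is a probability measure, this is a unit Poisson process with independent marks of law $\ell_x\gamma$. Its first point is unique, and
\begin{equation}\label{eq:winner}
\Gamma_{i(x)}/\ell_x(\xi_{i(x)})\ \text{ is standard exponential and independent of }\ \xi_{i(x)}\sim\ell_x\gamma .
\end{equation}
The claim follows. \qed

\subsection*{Proof of Theorem \ref{th:single}}

Apply Proposition \ref{pr:basic} with $h(z)=\EE[g(X)\mid X+\sqrt t\,\xi=z]$. By Proposition \ref{pr:channel} and Lemma \ref{le:lc}(a), the first term is at most $L^2t$.

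Put $q_0=C_0(d_1(t)+y^2)$, with $C_0$ as in Lemma \ref{le:lc}(c), and $T=e^{I(t)+q_0+y}$. Split the cells into early and late ones as in Lemma \ref{le:early}. Then
\[
\EE\sum_V\min\{\mu(V),1/n\}\le\frac Tn+\PP(\V_t(X)\text{ is late})
\le\frac Tn+\PP(q(X)>q_0)+\frac{e^{I(t)+q_0}}T\le\frac Tn+2e^{-y}.
\]
Since $y\le y^2$, this gives the stated bound. \qed

\subsection*{Proof of Corollary \ref{co:single}}

The lower bounds are \eqref{eq:lower} with $N=\lceil\log n\rceil$ and with $N=d$. Proposition \ref{pr:basic} with $h=0$ shows that $R_n^*(\hat g_{\V_t})\le5$. We may therefore assume $t\le1$ in the upper bounds.

For (a), take $y=t^{-1/(2\alpha)}$. The exponent in Theorem \ref{th:single} is $\lesssim t^{-1/\alpha}$, so it is at most $\frac12\log n$ when $a$ is large. Also $e^{-y}\lesssim t$.

For (b), take $y=\sqrt d$. Then $e^{I(t)+C(d_1(t)+y^2)}\le(a/t)^{d/2}$ for an absolute constant $a$. For $t=a\,n^{-2/(d+2)}$, we have $(a/t)^{d/2}/n=n^{-2/(d+2)}$. \qed

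\subsection*{Proof of Proposition \ref{pr:deconv}}

Let $B_s$ be a sequence of independent standard Brownian motions, independent of $X$. For $u\in L^2(\mu)$, put $u_s=\EE[u(X)\mid X+B_s]$. By the Markov property, $u_s$ is also the conditional expectation given $(X+B_r)_{r\ge s}$. The maps $u(X)\mapsto u_s$ are therefore orthogonal projections onto decreasing subspaces.

Let $Q$ be the conditional expectation operator from $L^2(\mu)$ to the square-integrable functions of $X+B_t$. Its adjoint is $Q^*\psi(x)=\EE\psi(x+B_t)$. Put $A=Q^*Q$, and let $u$ be the spectral projection of $g$ associated with $A$ and the interval $[0,e^{-2K}]$. On the complementary spectral subspace $A$ is invertible, so we can define $\psi=QA^{-1}(g-u)$. Then
\[
Q^*\psi=g-u,\qquad\|\psi\|^2=\langle g-u,A^{-1}(g-u)\rangle\le e^{2K}.
\]

It remains to bound $\|u\|$. By construction, $\|u_t\|\le e^{-K}\|u\|$. Put $s_i=it/K$ for $0\le i\le K$. Lemma \ref{le:lc}(b) gives $\|u_{s_i}\|\le e^{-i}\|u\|$. Since the projections are nested, Lemma \ref{le:lc}(a) gives
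\[
\|g_{s_i}-g_{s_{i+1}}\|\le\|g(X)-g_{s_{i+1}}\|\le L\sqrt{(i+1)t/K}.
\]
Telescoping, we obtain
\[
\|u\|^2=\langle g,u\rangle
=\sum_{i=0}^{K-1}\langle g_{s_i}-g_{s_{i+1}},u_{s_i}\rangle+\langle g_t,u_t\rangle
\le\Big(L\sqrt{\frac tK}\sum_{i\ge0}\sqrt{i+1}\,e^{-i}+e^{-K}\Big)\|u\| .
\]
The series is at most $(1-e^{-1})^{-2}<3$. \qed

\subsection*{Proof of Theorem \ref{th:forest}}

The risk is at most $4$, so we may assume that $n$ exceeds an absolute constant. We use the following bound \cite[Theorem 11.3]{GKKW}. If $|g|\le1$ and (E) holds, the truncated least squares estimator over a fixed linear space $\mathcal F$ has risk at most
\begin{equation}\label{eq:ls}
C(1+\sigma^2)\frac{(1+\log n)\dim\mathcal F}n+8\inf_{f\in\mathcal F}\int(f-g)^2d\mu .
\end{equation}
It is stated for Euclidean covariates and arbitrary measurable functions, so it transfers to $H$ by a Borel isomorphism. We apply it conditionally on the partitions and the unlabeled sample. Since $\dim\mathcal F\le4n^{4/5}$, the first term has the required order.

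\medskip\noindent\textit{Step 1: an approximant.} Let $K=\lfloor(\log n)/15\rfloor$, and take $\psi$ from Proposition \ref{pr:deconv}. With $Z^l$ the label of $\V^l$, put
\[
f(x)=\frac1M\sum_{l=1}^M\psi(Z^l(x)).
\]
Then $f\ind_G\in\mathcal F$. Given $X$, the summands of $f(X)$ are independent, each with the conditional law of $\psi(X+\sqrt t\,\xi)$. Hence
\[
\EE\big(f(X)\ind_G(X)-g(X)\big)^2
\le\big(3L\sqrt{t/K}+e^{-K}\big)^2+\frac{e^{2K}}M+\PP(X\notin G),
\]
and $e^{2K}/M\le n^{-1/15}$.

\medskip\noindent\textit{Step 2: the uncovered set.} Let $y=\sqrt{K/(2C_0)}\ge1$ and $q_0=C_0(d_1(t)+y^2)$. If $c_0$ is small enough, then
\[
I(t)+q_0\le(1+2C_0)I(t)+K/2\le K .
\]
Apply Lemma \ref{le:early} with $T=n^{1/3}$. For a cell $V$, we have $\mu(V)(1-\mu(V))^m\le1/m$. So, for each $l$, the probability that $\V^l(X)$ is early and unoccupied is at most $T/m$. The probability that it is late and $q(X)\le q_0$ is at most $e^K/T$. A union bound and Lemma \ref{le:lc}(c) give
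\[
\PP(X\notin G)\le\PP(q(X)>q_0)+M\Big(\frac Tm+\frac{e^K}T\Big)\le e^{-y}+4n^{-1/15}.
\]
Inserting both steps into \eqref{eq:ls} proves the theorem. \qed

\subsection*{Proof of Theorem \ref{th:minimax}}

Let $s=e^{-10}C_1^{-1}\min\{1,\lambda_N\}$ and $r=\sqrt{s/N}$. Draw the partition \eqref{eq:race} of $\RR^N$ at scale $t=s$, independently of everything else. Let $V_i$ be the set where $i$ is the unique minimizer. We first establish two properties for fixed $x,x'\in\RR^N$.

\medskip\noindent\textit{Step 1: separation.} An added point $(\Gamma,\xi)$ is the minimizer at $x$ with probability $e^{-\Gamma/\ell_x(\xi)}$. By the Mecke formula,
\[
\PP(i(x)=i(x'))\le\iint e^{-\Gamma/\min\{\ell_x,\ell_{x'}\}}\,d\Gamma\,d\gamma
\le\int\sqrt{\ell_x\ell_{x'}}\,d\gamma=e^{-\|x-x'\|^2/(8s)} .
\]
By Lemma \ref{le:lc}(d), the probability that some $P_NX_i$ shares the cell of $P_NX$ is at most $ne^{-5N}\le e^{-4}$.

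\medskip\noindent\textit{Step 2: padding.} The pairs $(\tau_i,\zeta_i)=(\Gamma_i/\ell_x(\xi_i),\,\xi_i-x/\sqrt s)$ form a Poisson process with intensity $d\tau\,\gamma(d\zeta)$. The index $i(x+v)$ minimizes $\tau_ie^{-\langle\zeta_i,v\rangle/\sqrt s}$. For $\|v\|\le r$, the exponential factor lies between $1/b(\zeta_i)$ and $b(\zeta_i)$, where $b(\zeta)=e^{\|\zeta\|/\sqrt N}$. So $V_i$ contains the ball $B(x,r)$ as soon as $\tau_ib(\zeta_i)<\tau_j/b(\zeta_j)$ for all $j\ne i$. By the Mecke formula, this happens for some $i$ with probability
\[
\iint e^{-\tau\,b(\zeta)\int b\,d\gamma}\,d\tau\,\gamma(d\zeta)
=\frac{\int b^{-1}d\gamma}{\int b\,d\gamma}\ge e^{-5/2}.
\]
Here $\int b^{-1}d\gamma\ge e^{-1}$ by Jensen's inequality, and $\int b\,d\gamma\le e^{3/2}$ by Gaussian concentration.

\medskip\noindent\textit{Step 3: the prior.} For independent fair bits $\omega_i$, put
\[
g_\omega(x)=\sup_i\ \omega_i\min\{r,\operatorname{dist}(P_Nx,\RR^N\setminus V_i)\}.
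\]
This function is $1$-Lipschitz and bounded by $1$. With probability at least $e^{-5/2}-e^{-4}$, the cell of $P_NX$ contains $B(P_NX,r)$ and none of the points $P_NX_i$. This event does not involve $\omega$. On it, the data do not depend on the bit of that cell, while $g_\omega(X)$ equals $r$ times that bit. Hence every estimator has average risk at least $(e^{-5/2}-e^{-4})r^2/4$. \qed

\subsection*{Proof of Theorem \ref{th:proto}}

Put $t=t_m$ and $D=d_2(t)$. We may assume $D\ge D_0$, the constant of Lemma \ref{le:ball}; otherwise take $h=0$ in Proposition \ref{pr:basic}. Label each cell by its prototype $Z(x)$. Define
\begin{equation}\label{eq:U}
U(x,z)=\frac{\|x-z\|^2}{2t}-\frac{q(x)}2-I(t)+J(t).
\end{equation}
For fixed $x$, the sublevel sets of $U(x,\cdot)$ are balls centered at $x$. For fixed $z$, the function $U(\cdot,z)$ is a continuous convex quadratic, with second derivative $w_j/t$ in the coordinate $x_j$.

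\medskip\noindent\textit{Step 1: the level of the nearest prototype.} The event $U(X,Z(X))>y$ means that the ball $\{U(X,\cdot)\le y\}$ contains no prototype. Since $p(t)=1/m$, Lemma \ref{le:ball}(c) bounds its probability by $2e^{-y/576}+\exp(-ce^{y/2})$ for $0\le y\le D/144$. By monotonicity in $y$,
\begin{equation}\label{eq:Utail}
\PP\big(U(X,Z(X))>y\big)\le Ce^{-c\min\{y,D\}},\qquad y\ge0 .
\end{equation}

\medskip\noindent\textit{Step 2: a strongly log-concave comparison.} Let $\Psi(u)=\frac12u+\frac32u_+$, and define the measure
\[
\pi(dx,dz)=m\,e^{-\Psi(U(x,z))}\mu(dx)\mu(dz).
\]
By Lemma \ref{le:ball}(a) and (b), its total mass is at most
\[
\frac{me^{-J(t)}}{\sqrt D}\int_\RR e^{u-\Psi(u)}du=3 .
\]
Fix $z$. After normalization, $e^{-U(\cdot,z)/2}\mu$ is Gaussian, with independent coordinates of variances $(1/\lambda_j+w_j/(2t))^{-1}\le2t$. The conditional law $\pi_z$ of $x$ given $z$ is obtained from it by the log-concave weight $e^{-3U(\cdot,z)_+/2}$. Put $h(z)=\int g\,d\pi_z$. Inequality \eqref{eq:herbst}, with $s=2t$, gives
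\[
\pi_z\big(|g-h(z)|^2>L^2ty\big)\le2e^{-y/4}.
\]
In infinite dimension, apply \eqref{eq:herbst} with $g$ and the weight composed with $P_N$, and let $N\to\infty$ by dominated convergence.

\medskip\noindent\textit{Step 3: conclusion.} The label $Z(X)$ is one of $m$ prototypes, each independent of $X$. So the law of $(X,Z(X))$ is at most $m\,\mu\otimes\mu$. On the set $\{U\le y/16\}$ we have $\Psi(U)\le y/8$, and this law is then at most $e^{y/8}\pi$. With \eqref{eq:Utail}, we obtain
\[
\PP\big(|g(X)-h(Z(X))|^2>L^2ty\big)\le6e^{-y/8}+Ce^{-c\min\{y,D\}} .
\]
Since $|g-h|\le2$, integration yields $\EE(g(X)-h(Z(X)))^2\le C(L^2t+e^{-cD})$. There are at most $m$ cells, so Proposition \ref{pr:basic} gives the first claim.

Under (POL), $\log(1/p(t))\asymp t^{-1/\alpha}$ for small $t$. Thus $t_m\asymp(\log m)^{-\alpha}$ and $D\asymp\log m$. The matching lower bound is Theorem \ref{th:lower}. \qed

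\subsection*{Proof of Theorem \ref{th:knn}}

Choose $t$ with $p(t)=k/n$, put $D=d_2(t)$, and define $U$ by \eqref{eq:U}. Let $p_0>0$ be a small constant, depending only on the constants in (POL). If $k/n\le p_0$, then $D\asymp t^{-1/\alpha}\asymp\log(n/k)$ is large.

Let $F_y$ be the event that the ball $\{U(X,\cdot)\le y\}$ contains fewer than $k$ sample points. A binomial variable with mean at least $100k$ is smaller than $k$ with probability at most $1/(50k)$, by Chebyshev's inequality. So Lemma \ref{le:ball}(c) gives, for an absolute constant $y_0$,
\begin{equation}\label{eq:F}
\PP(F_y)\le2e^{-y/576}+\frac1{50k},\qquad y_0\le y\le D/144 .
\end{equation}
We enlarge $y_0$ so that the right side is at most $1/8$ at $y=y_0$.

\medskip\noindent\textit{Upper bound.} Take $k=\lceil\sqrt n\rceil$ and $y=D/144$. Outside $F_y$, the squared distances from $X$ to its $k$ neighbors are at most $2t(y+I(t)+q(X)/2)$. Since $\EE q(X)=d_1(t)$, the risk is at most
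\[
C\,t\big(D+I(t)+d_1(t)\big)+4\PP(F_y)+1/k\lesssim(\log n)^{1-\alpha}.
\]

\medskip\noindent\textit{Lower bound for $k/n\le p_0$.} Let $N=\lceil t^{-1/\alpha}\rceil$. By (POL), there is a constant $\eta\in(0,1)$ such that $w_j(1-w_j)\ge\eta$ for $N<j\le2N$. Put
\[
\rho(x)=\Big(\sum_{N<j\le2N}\frac{x_j^2}{\lambda_j}\Big)^{1/2},\qquad
A=\{\rho\le(1-\eta/4)\sqrt N\}.
\]
Let $\nu=\int Q_x\,\mu(dx)$, with $Q_x$ as in Lemma \ref{le:ball}(a). Under $\nu$, the variables $z_j/\sqrt{\lambda_j}$ are independent centered Gaussians with variances $1-w_j(1-w_j)$. Hence $\int\rho\,d\nu\le(1-\eta/2)\sqrt N$, and Gaussian concentration gives $\nu(A^c)\le e^{-\eta^2N/32}$.

Outside $F_{y_0}$, each of the $k$ neighbors $X_i$ satisfies $U(X,X_i)\le y_0$. The expected fraction of neighbors lying outside $A$ is therefore at most
\[
\PP(F_{y_0})+\frac nk\,\PP\big(X_1\notin A,\ U(X,X_1)\le y_0\big)
\le\frac18+\frac{e^{y_0-J(t)}}{p(t)}\,\nu(A^c)
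=\frac18+e^{y_0}\sqrt D\,\nu(A^c).
\]
Since $N\asymp D$, this is at most $1/4$ when $p_0$ is small. Now define
\[
g(x)=a\sqrt t\,\min\Big\{\big(\rho(x)-(1-\eta/4)\sqrt N\big)_+,\ \eta\sqrt N/8\Big\}.
\]
We have $\lambda_{2N}\asymp t$ and $tN\lesssim1$, so $g$ is admissible for a small constant $a>0$. It vanishes on $A$. Its maximum $g_{\max}\asymp\sqrt{tN}$ is attained on the set $\{\rho\ge(1-\eta/8)\sqrt N\}$. By the law of large numbers, this set has $\mu$-measure at least $3/4$ when $p_0$ is small. Thus $\EE g(X)\ge3g_{\max}/4$, while $\EE\hat g_k(X)\le g_{\max}/4$. The risk is at least
\[
g_{\max}^2/4\asymp(\log(n/k))^{1-\alpha}\ge(\log n)^{1-\alpha}.
\]

\medskip\noindent\textit{Lower bound for $k/n>p_0$.} Choose $r\in(0,1]$ with $\mu(B(0,r))\le p_0/4$, and let $g(x)=(r-\|x\|)_+$. For every $x$, we have $\EE\hat g_k(x)\le(n/k)\int g\,d\mu\le r/4$. Since $g\ge r/2$ on $B(0,r/2)$, the risk is at least $\mu(B(0,r/2))\,r^2/16$. This is a positive constant independent of $n$ and $k$. \qed

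\section{Auxiliary results and technical lemmas}\label{s5}

We use four published facts about a log-concave random vector $V$ in $\RR^N$ with a density $f$.

\begin{enumerate}[label=(F\arabic*)]
\item If $f(v)e^{\|v\|^2/(2s)}$ is log-concave and $\varphi$ is $L$-Lipschitz, then \cite{BL}
\begin{equation}\label{eq:herbst}
\EE e^{\theta(\varphi(V)-\EE\varphi(V))}\le e^{\theta^2sL^2/2},\qquad\theta\in\RR .
\end{equation}
In particular, $\Var\varphi(V)\le sL^2$.
\item If $u\not\equiv0$ is smooth with compact support and $\xi$ is an independent standard Gaussian vector, then $s\mapsto\|\EE[u(V)\mid V+\sqrt s\,\xi]\|$ is log-convex on $[0,\infty)$ \cite{KP}.
\item For $y\ge1$, Paouris' inequality \cite{ALL} states that
$(\EE\|V\|^y)^{1/y}\le C\big(\EE\|V\|+\sup_{\|\theta\|=1}(\EE|\langle V,\theta\rangle|^y)^{1/y}\big)$.
If $V$ is centered with covariance at most the identity, the supremum is at most $Cy$.
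\item $\|f\|_\infty\le C^N(\det\operatorname{Cov}V)^{-1/2}$. This is the slicing theorem \cite{KL}.
\end{enumerate}

\begin{lemma}\label{le:lc}
For $u\in L^2(\mu)$, write $u_s=\EE[u(X)\mid X+\sqrt s\,\xi]$. There are absolute constants $C_0,C_1\ge1$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\|g(X)-g_s\|^2\le L^2s$.
\item $\|u_s\|\le\|u\|^{1-s/t}\|u_t\|^{s/t}$ for $0\le s\le t$.
\item $\PP\big(q(X)>C_0(d_1(t)+y^2)\big)\le e^{-y}$ for $y\ge1$.
\item For $z\in H$ and $s>0$, both $\EE e^{-\|P_N(X-z)\|^2/(8s)}$ and $\PP(\|P_N(X-z)\|^2\le2Ns)$ are at most $(C_1s)^{N/2}(\lambda_1\cdots\lambda_N)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the first $N$ coordinates of the observation, the law of $P_NX$ satisfies the hypothesis of (F1). Conditioning on further coordinates can only decrease the mean conditional variance. So the claim holds for $g\circ P_N$, and $g(P_NX)\to g(X)$ in $L^2$.

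(b) In finite dimension this is (F2), extended to $L^2(\mu)$ by density. In general, apply it to $\EE[u(X)\mid P_NX]$. This gives the inequality for conditional expectations given the first $N$ coordinates of the observation. Martingale convergence concludes.

(c) The vector $(X^{(j)}/\sqrt{\lambda_j+t})_{j\le N}$, where $X^{(j)}=\langle X,e_j\rangle$, is centered and log-concave. Its covariance is at most the identity and has trace at most $d_1(t)$. By (F3) and monotone convergence, $(\EE q(X)^{y/2})^{1/y}\le C(\sqrt{d_1(t)}+y)$. Apply Markov's inequality.

(d) By (F4), the expectation is at most $C^N(8\pi s)^{N/2}(\lambda_1\cdots\lambda_N)^{-1/2}$. The probability is at most $e^{N/4}$ times the expectation.
\end{proof}

The next lemma counts the cells of $\V_t$ that matter. Let
$\varphi(\xi)=\exp\big(-I(t)+\frac12\sum_jw_j(\xi^{(j)})^2\big)$, which is a probability density with respect to $\gamma$. Given $T>0$, call the cell with index $i$ \textit{early} if $\Gamma_i\le T\varphi(\xi_i)$, and \textit{late} otherwise.

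\begin{lemma}\label{le:early}
The expected number of early cells is at most $T$. For every $x\in H$,
\[
\PP(\V_t(x)\text{ is late})\le e^{I(t)+q(x)}/T .
\]
\end{lemma}

\begin{proof}
The expected number of early indices is $\int T\varphi\,d\gamma=T$. Put $v=x/\sqrt t$. By \eqref{eq:winner} and Markov's inequality, the probability is at most $T^{-1}\EE[(\ell_x/\varphi)(v+\xi)]$. Expanding the squares gives
\[
\log\frac{\ell_x}\varphi(v+\xi)=I(t)+\frac{q(x)}2+\sum_j(1-w_j)v_j\xi^{(j)}-\frac12\sum_jw_j(\xi^{(j)})^2 .
\]
Drop the last sum. The linear term is Gaussian with variance $\sum_j(1-w_j)^2v_j^2\le q(x)$, which proves the bound.
\end{proof}

The last two lemmas concern Gaussian measures of balls. They follow the tilting method of Bahadur and Rao \cite{BR}, with constants independent of the spectrum.

\begin{lemma}\label{le:quad}
Let $S=\sum_j\big(\frac{a_j}2(\zeta_j^2-1)+b_j\zeta_j\big)$, where the $\zeta_j$ are independent standard normal, $0\le a_j\le1$, $\kappa=\sum_ja_j^2<\infty$ and $\sum_jb_j^2<\infty$. If $\kappa\ge4$, then $S$ has a density bounded by $\kappa^{-1/2}$. If also $\sum_jb_j^2\le18\kappa$ and $\kappa$ exceeds an absolute constant, this density is at least $c\kappa^{-1/2}$ on $[-1,0]$.
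\end{lemma}

\begin{proof}
The characteristic function of $S$ is
\[
\chi(\tau)=\prod_j(1-\ii\tau a_j)^{-1/2}
\exp\Big(-\frac{\ii\tau a_j}2-\frac{\tau^2b_j^2}{2(1-\ii\tau a_j)}\Big).
\]
Since $1+\tau^2a_j^2\ge(1+\tau^2)^{a_j^2}$, we have $|\chi(\tau)|\le(1+\tau^2)^{-\kappa/4}\le(1+\kappa\tau^2/4)^{-1}$. Fourier inversion gives the upper bound.

Let $v=\Var S=\kappa/2+\sum_jb_j^2$, which lies in $[\kappa/2,19\kappa]$. Taylor's formula, applied to each factor, gives $|\log\chi(\tau)+\tau^2v/2|\le|\tau|^3v$. Consider any sequence of such variables with $\kappa\to\infty$. Then $\chi(\tau/\sqrt v)\to e^{-\tau^2/2}$, and $|\chi(\tau/\sqrt v)|\le(1+\tau^2/76)^{-1}$. By dominated convergence, the density of $S/\sqrt v$ converges uniformly to the standard normal density. The lower bound follows.
\end{proof}

\begin{lemma}\label{le:ball}
Assume (XG). Let $U$ be given by \eqref{eq:U} and let $D=d_2(t)$. There is an absolute constant $D_0$ such that the following hold when $D\ge D_0$.
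\begin{enumerate}[label=(\alph*)]
\item For every $x$, the measure $Q_x=e^{J(t)-U(x,\cdot)}\mu$ is the product of the laws $\mathcal N(w_jx_j,tw_j)$.
\item Under $Q_x$, the variable $U(x,\cdot)$ has a density bounded by $D^{-1/2}$.
\item For $0\le y\le D/144$, with probability at least $1-2e^{-y/576}$ over $X$,
\[
\mu\{z:U(X,z)\le y\}\ge c\,p(t)\,e^{y/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square in each coordinate gives $\int e^{-\|x-z\|^2/(2t)}\mu(dz)=e^{-I(t)-q(x)/2}$ and proves (a). Put $\bar x_j=x_j/\sqrt{\lambda_j}$ and substitute $z_j=w_jx_j+\sqrt{tw_j}\,\zeta_j$. Under $Q_x$ we obtain $U=S-\Delta$, where
\[
S=\sum_j\Big(\frac{w_j}2(\zeta_j^2-1)-w_j\sqrt{1-w_j}\,\bar x_j\zeta_j\Big),
\qquad\Delta=\frac12\sum_jw_j^2(\bar x_j^2-1).
\]
Lemma \ref{le:quad} gives (b).

For (c), the weighted chi-square inequality \cite[Lemma 1]{LM} gives
$\PP(|\Delta|>\sqrt{Du}+u)\le2e^{-u}$ for $u\ge0$ when $x=X$. Taking $u=y/576$, we may restrict attention to points $x$ with $|\Delta|\le\sqrt{Dy}/12$. For such a point, put $a=y+\Delta$. Then
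\[
\sum_jw_j^2\bar x_j^2\le2D,\qquad|a|\le\frac D{72},\qquad\frac{18a^2}D\le\frac y2 .
\]

Let $\Lambda(\theta)=\log\int e^{\theta S}dQ_x$, which is nonnegative. For $|\theta|\le1/2$, the tilted law $Q'=e^{\theta S-\Lambda(\theta)}Q_x$ is the measure of (a) at scale $t'=t/(1-\theta)$. Under $Q'$, we have $S=\Lambda'(\theta)+S'/(1-\theta)$, where $S'$ is the analogue of $S$ at scale $t'$. The corresponding weights satisfy $w_j/2\le w_j'\le3w_j/2$. Hence $S'$ satisfies the hypotheses of Lemma \ref{le:quad} with $D/4\le\kappa\le9D/4$, and
\[
\Lambda''(\theta)=\frac{\Var S'}{(1-\theta)^2}\ge\frac D{18}.
\]
Since $\Lambda'(0)=0$, there is a $\theta$ with $\Lambda'(\theta)=a$ and $|\theta|\le18|a|/D\le1/2$. For this $\theta$, Lemma \ref{le:quad} gives
\[
Q_x(a-1\le S\le a)\ge e^{\Lambda(\theta)-\theta a-1/2}\,Q'(-1/2\le S'\le0)
\ge\frac c{\sqrt D}\,e^{-18a^2/D}\ge\frac c{\sqrt D}\,e^{-y/2}.
\]
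On this event $y-1\le U\le y$. Since $\mu=e^{U-J(t)}Q_x$, we conclude that
\[
\mu\{z:U(x,z)\le y\}\ge e^{y-1-J(t)}\,Q_x(a-1\le S\le a)\ge c\,p(t)\,e^{y/2}. \qedhere
\]
\end{proof}

\end{document}
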